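\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Ost}{\widetilde{{\rm O}}^+}
\newcommand{\DL}{\mathcal{D}_{L}}
\newcommand{\DLc}{\mathcal{D}_{L}^{\bullet}}
\newcommand{\FL}{\mathcal{F}_{L}}
\newcommand{\FLcpt}{\overline{\mathcal{F}}_{L}}

\begin{document}

\title[Stable orthogonal modular varieties and Poisson summation]
{Finiteness of stable orthogonal modular varieties of non-general type via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem that the stable orthogonal modular variety
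of an even lattice of signature $(2,n)$, $n\geq 9$, is of general type
with finitely many exceptions.
Cusp forms and Hirzebruch-Mumford volumes are replaced by
one explicit plurisubharmonic function.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

\subsection{Main result}

The purpose of this article is to derive a finiteness theorem of Ma
on orthogonal modular varieties from the Poisson summation formula.
Let $L$ be an even lattice of signature $(2,n)$,
with dual lattice $L^{\vee}$ and discriminant group $A_L=L^{\vee}/L$.
Fix a connected component ${\DL}$ of
\begin{equation*}
\{ {\C}\omega\in{\proj}(L\otimes{\C}) \; | \; (\omega,\omega)=0, \ (\omega,\bar{\omega})>0 \}.
\end{equation*}
The isometries of $L$ that preserve ${\DL}$ and act trivially on $A_L$ form a group ${\Ost}(L)$,
and we study the $n$-dimensional quasi-projective variety
\begin{equation*}
{\FL}={\Ost}(L)\backslash{\DL}.
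\end{equation*}
Throughout the article we put
\begin{equation*}
t=|A_L|^{1/(2n+4)}\geq 1
\end{equation*}
and write $[t]$ for its integer part.

\begin{theorem}\label{main}
If $n\geq9$ and $n\cdot[t]\geq536$, then ${\FL}$ is of general type.
Consequently, among all even lattices of signature $(2,n)$ with $n\geq9$,
those for which ${\FL}$ is not of general type
fall into finitely many isometry classes, and none of them has $n\geq536$.
\end{theorem}

Finiteness for $n\geq15$ is the main theorem of \cite{Ma1}.
Ma extended it to $n\geq9$ in \cite{Ma2}, where the full orthogonal groups are treated as well.
These results were preceded by Tai's theorem on Siegel modular varieties \cite{Ta}
and by the work of Gritsenko-Hulek-Sankaran \cite{G-H-S2} on particular series of lattices.
Both of Ma's proofs develop the method of \cite{G-H-S2}.
They pass to an overlattice containing two hyperbolic planes,
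produce a cusp form of low weight by the additive lifting,
and bound the total Hirzebruch-Mumford volume of the branch divisor
by counting orbits of reflective vectors and estimating local densities.
Such volume estimates are also used in the recent papers \cite{H-Ma} and \cite{L-W}.

None of these steps occurs below.
We keep from the earlier proofs only their starting point,
the compactification with canonical singularities of \cite{G-H-S1}.
On it we write down a singular metric of the Hodge bundle as a sum over $L$ and $L^{\vee}$.
Poisson summation shows that its curvature is semipositive,
and its singularities are bounded from below by discarding most terms of the sum.
The older method does give better thresholds in $n$:
in place of our $536$ one finds $42$ in \cite{Ma1},
and $108$ for the full orthogonal groups in \cite{Ma2}.

The terms of our sum are Kudla's Green functions (\cite{Ku1} \S 11, \cite{Ku2}).
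Their Levi form is the Schwartz form of Kudla-Millson \cite{K-M},
and our use of Poisson summation is the transformation law of
the Kudla-Millson theta series under $\tau\mapsto-1/\tau$.
We reprove the little that is needed from this theory.
That the Hodge class is a positive combination of Heegner divisors
is known from \cite{B-M} and \cite{B-H-K},
and Green functions have been studied near the toroidal boundary in \cite{B-K} and \cite{B-Z}.
Singular metrics are used to prove general type for locally symmetric varieties
and their subvarieties in \cite{Br} and \cite{Cad},
and dropping positive terms from a Poisson formula is familiar from sphere packing \cite{C-E}.
What seems to be new is the function \eqref{eqn:def G},
and the observation that it controls the branch divisor and the boundary together,
uniformly in $L$.

\subsection{Reduction to pseudo-effectivity}\label{ssec:reduction}

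From now on $n\geq9$.
We regard ${\FL}$ as the quotient of ${\DL}$ by
\begin{equation*}
\Gamma=\langle{\Ost}(L),-1\rangle.
\end{equation*}
Adjoining $-1$ rules out the irregular cusps of \cite{Ma3}.
We quote the following result.

\begin{theorem}[\cite{G-H-S1} Theorem 2.1 and Corollary 2.13, with the Appendix of \cite{Ma2}]\label{GHS}
There is a projective toroidal compactification ${\FLcpt}$ of $\Gamma\backslash{\DL}$
with canonical quotient singularities, whose boundary contains no branch divisor.
The ramification divisors of ${\DL}\to{\FL}$ have index $2$.
They are the hyperplane sections $l^{\perp}\cap{\DL}$, where $l\in L$ is a primitive vector
of negative norm whose reflection $\sigma_l$ belongs to $\Gamma$.
\end{theorem}

Write $\Delta$ for the boundary of ${\FLcpt}$ and $B$ for the closure of the branch divisor, both reduced.
The Hodge bundle $\mathcal{L}$, whose sections are the modular forms of weight $1$,
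is a big ${\Q}$-line bundle on ${\FLcpt}$, and we have (cf.~\cite{G-H-S1} \S 1)
\begin{equation}\label{eqn:cano div}
K_{{\FLcpt}}\sim_{{\Q}} n\mathcal{L}-\Delta-B/2.
\end{equation}
Fix a projective resolution $\rho\colon X\to{\FLcpt}$.
We will prove

\begin{theorem}\label{psef}
The ${\Q}$-divisor $\rho^{*}(a\mathcal{L}-\Delta-B/2)$ is pseudo-effective
for every rational number $a\geq e^{2\pi}/[t]$.
\end{theorem}

Theorem \ref{main} follows quickly.
Since $e^{2\pi}=535.49\cdots$, the hypothesis $n[t]\geq536$ allows us to take $a<n$.
Then
\begin{equation*}
\rho^{*}K_{{\FLcpt}}\sim_{{\Q}} (n-a)\rho^{*}\mathcal{L}+\rho^{*}(a\mathcal{L}-\Delta-B/2)
\end{equation*}
is the sum of a big class and a pseudo-effective class, hence is big (\cite{La} Theorem 2.2.26).
As the singularities are canonical, $K_X-\rho^{*}K_{{\FLcpt}}$ is effective, so $K_X$ is big.
The remaining lattices satisfy $n\leq535$ and $t<60$.
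Their ranks and determinants are thus bounded,
so they form finitely many isometry classes (\cite{Cas} Chapter 9).

\subsection{The two obstructions}\label{ssec:two obstructions}

Let $V=L\otimes{\R}$, and let ${\DLc}$ be the affine cone over ${\DL}$ without its vertex.
For $r\geq0$ put
\begin{equation*}
E(r)=\int_{1}^{\infty}e^{-ru}\frac{du}{u}=\int_{r}^{\infty}e^{-u}\frac{du}{u} \ \in (0,\infty].
\end{equation*}
We will use three elementary bounds, valid for $r>0$:
\begin{equation}\label{eqn:E bounds}
E(r)\leq e^{-r}/r, \qquad E(r)\geq-\log r-1, \qquad E(r)\geq e^{-2r}/2.
\end{equation}
(For the second, assume $r<1$ and use $e^{-u}\geq1-u$ on $[r,1]$.
For the third, keep only $1\leq u\leq2$ in the first integral.)
For $x\in V$ and $\omega\in{\DLc}$ we set
\begin{equation*}
r_x(\omega)=\frac{4\pi|(x,\omega)|^2}{(\omega,\bar{\omega})}, \qquad
\xi_x(\omega)=e^{\pi(x,x)}E(r_x(\omega)).
\end{equation*}

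Consider the mutually dual lattices
\begin{equation*}
\Lambda=t^{-1}L, \qquad \Lambda^{\vee}=tL^{\vee}
\end{equation*}
in $V$. The number $t$ is chosen so that their Gram matrices have determinant $\pm1$.
Let $S$ be the \textit{disjoint} union of
$(\Lambda\setminus\{0\})/\pm1$ and $(\Lambda^{\vee}\setminus\{0\})/\pm1$.
We define $\Gamma$-invariant functions on ${\DLc}$ by
\begin{equation}\label{eqn:def G}
G=\sum_{x\in S}\xi_x, \qquad
\varphi_0=-\log(\omega,\bar{\omega}), \qquad
\varphi=\varphi_0-G.
\end{equation}
Here $G$ takes values in $(0,\infty]$ and depends only on the line ${\C}\omega$.

\begin{theorem}\label{psh}
The function $\varphi$ is plurisubharmonic on ${\DLc}$ and is not identically $-\infty$.
\end{theorem}

In other words, $e^{G}$ times the Petersson metric is a semipositive singular metric
on $\mathcal{L}$ over ${\FL}$.
To overcome the obstructions $B/2$ and $\Delta$ in \eqref{eqn:cano div},
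we need $G$ to be large near them.
Since every $\xi_x$ is positive, it is enough to select suitable terms.
For $B$ we take multiples of a reflective vector, and for $\Delta$ we take isotropic vectors.

Theorem \ref{psh} is proved in \S \ref{sec:psh}.
The two estimates are given in \S \ref{sec:reflective} and \S \ref{sec:cusp},
and Theorem \ref{psef} is deduced in \S \ref{sec:proof}.


\section{Construction of the metric}\label{sec:psh}

In this section we compute the Levi form of one term $\xi_x$, and then sum over $x$.

\subsection{The Levi form}\label{ssec:Levi}

Fix $\omega\in{\DLc}$. Its real and imaginary parts span a positive-definite plane $P\subset V$.
Writing $x=x_{+}+x_{-}$ according to $V=P\oplus P^{\perp}$, we obtain a Euclidean norm
\begin{equation*}
\|x\|^2=\|x\|_{\omega}^2=(x_+,x_+)-(x_-,x_-)
\end{equation*}
which depends continuously on $\omega$.
Since $r_x(\omega)=2\pi(x_+,x_+)$, we have
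\begin{equation}\label{eqn:majorant}
e^{\pi(x,x)}e^{-r_x(\omega)}=e^{-\pi\|x\|^2}.
\end{equation}
For the Lebesgue measure $dx$ of this norm, $\Lambda$ has covolume $1$.
The Fourier transform is defined by $\hat{\psi}(y)=\int_V\psi(x)e^{2\pi i(x,y)}dx$.

Let $z\mapsto\omega(z)$ be a germ of a holomorphic curve in ${\DLc}$ with $\omega(0)=\omega$.
For a function $f$ that is smooth near $\omega$, we abbreviate
\begin{equation*}
\delta f=\frac{\partial^2}{\partial z\,\partial\bar{z}}f(\omega(z))\Big|_{z=0}.
\end{equation*}

\begin{lemma}[cf.~\cite{Ku1}, \cite{K-M}]\label{Levi}
There is an even Schwartz function $\psi$ on $V$ such that
\begin{enumerate}
\item $\psi(x)=\delta\xi_x$ whenever $(x,\omega)\ne0$, and $\psi(0)=-\delta\varphi_0\leq0$;
\item $\psi(x)\geq-e^{-\pi\|x\|^2}\delta\varphi_0$ for all $x$;
\item $\hat{\psi}=-\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\omega(z)$ by a nonvanishing holomorphic function changes
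neither $\delta\xi_x$ nor $\delta\varphi_0$.
So we may assume that $(\omega,\bar{\omega})=2$
and that $w=\omega'(0)$ is orthogonal to $\bar{\omega}$.
Differentiating $(\omega(z),\omega(z))=0$ gives $(w,\omega)=0$ as well.
Hence $w=w_1+iw_2$ with $w_1,w_2\in P^{\perp}$, and
\begin{equation*}
\delta\varphi_0=-(w,\bar{w})/2=(\|w_1\|^2+\|w_2\|^2)/2.
\end{equation*}
Suppose that $(x,\omega)\neq0$, and put $r=r_x(\omega(z))$. At $z=0$ we have
\begin{equation*}
r=2\pi|(x,\omega)|^2, \qquad
\frac{\partial\log r}{\partial z}=\frac{(x,w)}{(x,\omega)}, \qquad
\delta\log r=\delta\varphi_0.
\end{equation*}
The first two derivatives of $E(r)$ with respect to $\log r$ are $-e^{-r}$ and $re^{-r}$.
Therefore
\begin{equation*}
\delta E(r)=e^{-r}\bigl(2\pi|(x,w)|^2-\delta\varphi_0\bigr).
\end{equation*}
By \eqref{eqn:majorant}, properties (1) and (2) hold for
\begin{equation*}
\begin{split}
\psi(x) &= \bigl(2\pi|(x,w)|^2-\delta\varphi_0\bigr)e^{-\pi\|x\|^2} \\
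        &= \frac{1}{2}\sum_{j=1}^{2}\bigl(4\pi(x,w_j)^2-\|w_j\|^2\bigr)e^{-\pi\|x\|^2}.
\end{split}
\end{equation*}
To check (3) for the $j$-th summand, choose orthonormal coordinates $u_1,\dots,u_{n+2}$
adapted to $P^{\perp}\oplus P$, with $w_j$ on the first axis.
The summand becomes a constant multiple of
\begin{equation*}
(4\pi u_1^2-1)e^{-\pi u_1^2}\cdot\prod_{k>1}e^{-\pi u_k^2}.
\end{equation*}
Under the Fourier transform in one variable, the first factor (the second Hermite function)
changes sign and the other factors are fixed.
The form $(\, ,\, )$ is diagonal with entries $\pm1$,
and these signs have no effect because each factor is even.
\end{proof}

\subsection{Proof of Theorem \ref{psh}}\label{ssec:proof psh}

By Poisson summation and Lemma \ref{Levi} (3),
\begin{equation*}
\sum_{x\in\Lambda}\psi(x)+\sum_{x\in\Lambda^{\vee}}\psi(x)=0.
\end{equation*}
Separating the two terms with $x=0$, we obtain the key identity
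\begin{equation}\label{eqn:key}
\sum_{x\in S}\psi(x)=\delta\varphi_0.
\end{equation}

Since the poles of $G$ are dense, we apply this to partial sums.
Enumerate $S=\{x_1,x_2,\dots\}$ and put
\begin{equation*}
\varphi_k=\varphi_0-\sum_{j\leq k}\xi_{x_j}, \qquad
\varepsilon_k(\omega)=\sum_{j>k}e^{-\pi\|x_j\|_{\omega}^2}.
\end{equation*}
The functions $\varphi_k\colon{\DLc}\to[-\infty,\infty)$ are continuous,
smooth where finite, and decrease to $\varphi$.
The functions $\varepsilon_k$ tend to $0$ locally uniformly.
At a point where $\varphi_k$ is finite, \eqref{eqn:key} and Lemma \ref{Levi} give
\begin{equation*}
\delta\varphi_k=\sum_{j>k}\psi(x_j)\geq-\varepsilon_k\,\delta\varphi_0
\end{equation*}
for every holomorphic curve through that point.
Fix $\varepsilon>0$ and a relatively compact open set of ${\DLc}$.
For all large $k$, the function $\varphi_k+\varepsilon\varphi_0$ is plurisubharmonic on this set:
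its Levi form is semipositive where it is finite,
and the sub-mean value inequality is trivial at the other points.
This inequality and upper semicontinuity pass to the decreasing limit $\varphi+\varepsilon\varphi_0$,
and then to $\varphi$ as $\varepsilon\to0$.

It remains to find one point where $G$ is finite.
Fix a Euclidean norm $|\cdot|$ on $V$ and a ball consisting of vectors $p$ with $(p,p)>0$.
For $x\in S$, the part of the ball where $|(x,p)|<|x|^{-n-2}$ has measure $O(|x|^{-n-3})$.
This is summable over $S$ because $\dim V=n+2$.
By the Borel-Cantelli lemma, almost every $p$ in the ball satisfies
$|(x,p)|\geq c|x|^{-n-2}$ for all $x\in S$, with some $c=c(p)>0$.
Take such a $p$, and a vector $p'$ orthogonal to $p$ with $(p',p')=(p,p)$.
One of $p\pm ip'$ is a point $\omega$ of ${\DLc}$, and $|(x,\omega)|\geq|(x,p)|$.
By \eqref{eqn:E bounds} and \eqref{eqn:majorant},
\begin{equation*}
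\xi_x(\omega)\leq e^{-\pi\|x\|^2}/r_x(\omega)=O\bigl(|x|^{2n+4}e^{-\pi\|x\|^2}\bigr).
\end{equation*}
Hence $G(\omega)<\infty$, and Theorem \ref{psh} is proved. \qed


\section{The reflective obstruction}\label{sec:reflective}

Let $l\in L$ be a primitive vector of negative norm with $\sigma_l\in\Gamma$.
We estimate $\varphi$ along $l^{\perp}$ by finding short vectors on the line ${\R}l$.

\begin{lemma}\label{short vectors}
At least $[t]$ elements $x\in S$ are proportional to $l$ and satisfy $(x,x)\geq-2$.
\end{lemma}

\begin{proof}
Write $(l,l)=-2d$, so that $\sigma_l(y)=y+(y,l)l/d$.
Since $\sigma_l$ preserves $L$ and $l$ is primitive, we have $l/d\in L^{\vee}$.
The vectors
\begin{equation*}
x'=l/t\in\Lambda, \qquad x''=tl/d\in\Lambda^{\vee}
\end{equation*}
have norms $-2d/t^2$ and $-2t^2/d$.
One of these is $\geq-2$, which settles the case $t<2$.

Let $t\geq2$. It suffices to show that $x'$ or $x''$ has norm $\geq-2/t^2$,
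for then we can take its first $[t]$ multiples.
The reflection $\sigma_l$ acts on $A_L$ by $1$ or $-1$.
In the first case $(y,l)l/d\in L$ for every $y\in L^{\vee}$.
As $l$ is primitive, we can choose $y$ with $(y,l)=1$.
Thus $d=1$, and $x'$ has norm $-2/t^2$.
In the second case $2y+(y,l)l/d\in L$ for every $y\in L^{\vee}$,
so $2A_L$ lies in the subgroup of order $d$ generated by $l/d$.
Since $A_L$ is generated by $n+2$ elements,
\begin{equation*}
t^{2n+4}=|A_L/2A_L|\cdot|2A_L|\leq2^{n+2}d.
\end{equation*}
Thus $d\geq t^{n+2}\geq t^4$, and $x''$ has norm $\geq-2/t^2$.
\end{proof}

\begin{proposition}\label{reflective estimate}
Near any point of $l^{\perp}\cap{\DLc}$ we have
\begin{equation*}
\varphi(\omega)\leq [t]\,e^{-2\pi}\log|(l,\omega)|^2+O(1).
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eqn:E bounds}, each $x$ in Lemma \ref{short vectors} satisfies
\begin{equation*}
\xi_x(\omega)\geq e^{-2\pi}E(r_x(\omega))\geq-e^{-2\pi}\log|(l,\omega)|^2-O(1).
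\end{equation*}
Keep $[t]$ such terms in $G$ and discard the rest.
\end{proof}


\section{The cusp obstruction}\label{sec:cusp}

In this section we estimate $\varphi$ along the boundary.
We first recall the standard coordinates there (\cite{AMRT}; see \cite{Ma3} for the orthogonal case).

\subsection{The boundary divisors}\label{ssec:boundary}

Let $e\in L$ be a primitive isotropic vector.
Choose an isotropic $f\in L\otimes{\Q}$ with $(e,f)=1$,
and let $W=\{e,f\}^{\perp}\subset V$, which has signature $(1,n-1)$.
For a suitable component $C$ of $\{Y\in W \,|\, (Y,Y)>0\}$, the map
\begin{equation*}
Z\mapsto\omega_Z=f+Z-\tfrac{1}{2}(Z,Z)e
\end{equation*}
identifies the tube domain $W+iC$ with ${\DL}$. If $Y={\rm Im}\,Z$, then
\begin{equation}\label{eqn:tube}
(e,\omega_Z)=1, \qquad (\omega_Z,\bar{\omega}_Z)=2(Y,Y).
\end{equation}
Translation by $v\in W$ is induced by the Eichler transvection
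\begin{equation*}
T_v(x)=x+(x,e)v-(x,v)e-\tfrac{1}{2}(v,v)(x,e)e,
\end{equation*}
and $N=\{v\in W \,|\, T_v\in\Gamma\}$ is a lattice in $W$.

Let $v$ be a primitive vector of $N$ in the closure of $C$.
Extend it to a basis $v_1=v,v_2,\dots,v_n$ of $N$, and write $Z=\sum z_jv_j$ and $q_j=\exp(2\pi iz_j)$.
The $q_j$ embed ${\DL}/N$ in ${\C}\times({\C}^{\times})^{n-1}$.
The interior $X_v$ of the closure of ${\DL}/N$ contains the divisor $\{q_1=0\}$.
When $v$ spans a ray of the fan, $X_v$ maps to ${\FLcpt}$,
and every component of $\Delta$ arises from $\{q_1=0\}$ for some such pair $(e,v)$.
The components over the $1$-dimensional cusps are those with $(v,v)=0$.
By Theorem \ref{GHS}, the map $X_v\to{\FLcpt}$ is a local isomorphism at general points of $\{q_1=0\}$.
The Hodge bundle is trivialized over $X_v$ by the section $\omega_Z$.

\subsection{The estimate}\label{ssec:cusp estimate}

We keep the above notation.

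\begin{lemma}\label{linear growth}
If $Z=Z_0+iyv$ with $Z_0\in W+iC$ and $y\geq0$, then
\begin{equation*}
G(\omega_Z)\geq ty/16-1/4.
\end{equation*}
\end{lemma}

\begin{proof}
Since one of $\pm T_v$ lies in ${\Ost}(L)$, so does $T_{2v}=T_v^2$.
Choose $x_0\in L^{\vee}$ with $(x_0,e)=1$.
Then $w=T_{2v}(x_0)-x_0$ belongs to $L$, and $w=2v+ce$ for some $c\in{\R}$.

Put $Y_0={\rm Im}\,Z_0$, $Y=Y_0+yv$ and $R=t\sqrt{(Y,Y)}/2$.
Note that $(v,Y_0)>0$.
For any isotropic sublattice $I\subset L$,
we may keep in $G$ only the terms coming from $t^{-1}I\subset\Lambda$.
The third bound in \eqref{eqn:E bounds}, together with \eqref{eqn:tube}, gives
\begin{equation*}
G(\omega_Z)\geq\frac{\theta_I-1}{4}, \qquad
\theta_I=\sum_{x\in I}\exp\bigl(-\pi|(x,\omega_Z)|^2/R^2\bigr).
\end{equation*}
So we only have to find $I$ with $\theta_I\geq ty/4$.
For a lattice $M$ in the Euclidean space ${\R}^k$, Poisson summation shows that
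\begin{equation}\label{eqn:theta bound}
\sum_{m\in M}\exp(-\pi|m|^2/R^2)\geq R^k/{\rm covol}(M),
\end{equation}
because all terms on the dual side are positive.

Suppose that $(v,v)>0$. As $L$ is even, $(v,v)=(w,w)/4\geq1/2$.
Take $I={\Z}e$. Then \eqref{eqn:theta bound} for $M={\Z}$ gives
\begin{equation*}
\theta_I\geq R\geq ty\sqrt{(v,v)}/2\geq ty/4.
\end{equation*}

Suppose that $(v,v)=0$. Then $I={\Z}e+{\Z}w$ is isotropic.
Pairing with $\omega_Z$ maps it isomorphically onto the lattice
${\Z}+{\Z}(2(v,Z)+c)$ in ${\C}$, of covolume $2(v,Y)=2(v,Y_0)$.
Since $(Y,Y)\geq2y(v,Y_0)$, we obtain
\begin{equation*}
\theta_I\geq\frac{R^2}{2(v,Y_0)}=\frac{t^2(Y,Y)}{8(v,Y_0)}\geq t^2y/4\geq ty/4. \qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{cusp estimate}
Near any point of the divisor $\{q_1=0\}$ of $X_v$ we have, for $q_1\neq0$,
\begin{equation*}
\varphi(\omega_Z)\leq\frac{t}{64\pi}\log|q_1|^2+O(1).
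\end{equation*}
\end{proposition}

\begin{proof}
Take a compact neighborhood $\{|q_1|\leq\varepsilon\}\times Q$ of the point in $X_v$.
Its subset $\{|q_1|=\varepsilon\}\times Q$ is the image of a compact subset of $W+iC$.
Every point of the neighborhood with $q_1\ne0$ is represented by $Z=Z_0+iyv$,
where $Z_0$ lies in this compact set and $|q_1|=\varepsilon\exp(-2\pi y)$.
Since $(Y,Y)\geq(Y_0,Y_0)$, the function $\varphi_0(\omega_Z)$ is bounded above by \eqref{eqn:tube}.
Now apply Lemma \ref{linear growth}.
\end{proof}


\section{Proof of Theorem \ref{psef}}\label{sec:proof}

We use two standard facts.
\begin{enumerate}
\item[(a)] A plurisubharmonic function on the complement of a nowhere dense analytic subset
of a normal complex space has a unique plurisubharmonic extension,
provided that it is locally bounded above near the subset
or that the subset has codimension $\geq2$ (\cite{G-R}).
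\item[(b)] A line bundle on a projective manifold is pseudo-effective
if it has a singular Hermitian metric with semipositive curvature,
that is, if $-\log\|\sigma\|^2$ is plurisubharmonic and $\not\equiv-\infty$
for every local frame $\sigma$ (\cite{De} \S 4).
\end{enumerate}

Let $a\geq e^{2\pi}/[t]$ be rational.
Choose $m>0$ so divisible that $ma\mathcal{L}$ is a line bundle
and $D=m(\Delta+B/2)$ is a Cartier divisor.
This is possible because ${\FLcpt}$ has quotient singularities.
On a small open set $U\subset{\FLcpt}$,
take a local equation $s$ of $D$ and a frame $F$ of $ma\mathcal{L}$.
Thus $F$ is a nowhere vanishing $\Gamma$-invariant holomorphic function,
homogeneous of degree $-ma$, on the part of ${\DLc}$ over $U$.
To the frame $sF$ of $ma\mathcal{L}-D$ we attach the function
\begin{equation*}
u=ma\,\varphi-\log|sF|^2.
\end{equation*}
It is invariant under $\Gamma$ and ${\C}^{\times}$,
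so it descends to $U\setminus(\Delta\cup B)$.
Outside a subset of codimension $\geq2$, the map ${\DL}\to{\FL}$ is unramified over this set,
and there $u$ is plurisubharmonic by Theorem \ref{psh}.
As ${\DLc}$ is connected, $u$ is not identically $-\infty$ on any open set.

Over a general point of $B$, the pullback of $s$ is a unit times $(l,\omega)^m$,
because the ramification index is $2$.
Proposition \ref{reflective estimate} gives
\begin{equation*}
u\leq m\bigl(a[t]e^{-2\pi}-1\bigr)\log|(l,\omega)|^2+O(1).
\end{equation*}
Over a general point of $\Delta$, the pullback of $s$ to $X_v$ is a unit times $q_1^m$,
and $F(\omega_Z)$ is a unit.
Proposition \ref{cusp estimate} gives
\begin{equation*}
u\leq m\Bigl(\frac{at}{64\pi}-1\Bigr)\log|q_1|^2+O(1).
\end{equation*}
Both coefficients are nonnegative, since $at\geq a[t]\geq e^{2\pi}>64\pi$.
Hence $u$ is locally bounded above near $\Delta\cup B$,
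outside an analytic subset of codimension $\geq2$ in $U$.
Applying the two cases of (a) in turn, we extend $u$ to a plurisubharmonic function on $U$.

Multiplying the frame $sF$ by a unit $g$ changes $u$ to $u-\log|g|^2$,
and by uniqueness the same holds for the extensions.
Therefore $\|sF\|^2=e^{-u}$ defines a singular metric on $ma\mathcal{L}-D$ over ${\FLcpt}$.
Its pullback to $X$ has semipositive curvature,
so $\rho^{*}(ma\mathcal{L}-D)$ is pseudo-effective by (b).
This proves Theorem \ref{psef}, and with it Theorem \ref{main}. \qed

\begin{remark}
The restriction $n\geq9$ comes only from Theorem \ref{GHS}.
See \cite{H-Mae} for recent work on canonical singularities in lower dimension.
\end{remark}


\begin{thebibliography}{G-H-S2}

\bibitem[AMRT]{AMRT}Ash, A.; Mumford, D.; Rapoport, M.; Tai, Y.-S.
\textit{Smooth compactifications of locally symmetric varieties.}
2nd ed., Cambridge University Press, 2010.

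\bibitem[B-H-K]{B-H-K}Barros, I.; He, S.; Kiefer, P.
\textit{Finite generation of Noether-Lefschetz divisors and the slope of the moduli space of cubic fourfolds.}
arXiv:2602.08463.

\bibitem[B-K]{B-K}Berndt, R.; K\"uhn, U.
\textit{On Kudla's Green function for signature (2,2), part I.}
arXiv:1205.6417.

\bibitem[B-M]{B-M}Bruinier, J.~H.; M\"oller, M.
\textit{Cones of Heegner divisors.}
arXiv:1705.05534.

\bibitem[B-Z]{B-Z}Bruinier, J.~H.; Zemel, S.
\textit{Special cycles on toroidal compactifications of orthogonal Shimura varieties.}
arXiv:1912.11825.

\bibitem[Br]{Br}Brunebarbe, Y.
\textit{A strong hyperbolicity property of locally symmetric varieties.}
arXiv:1606.03972.

\bibitem[Cad]{Cad}Cadorel, B.
\textit{Subvarieties of quotients of bounded symmetric domains.}
arXiv:1809.10978.

\bibitem[Cas]{Cas}Cassels, J.~W.~S.
\textit{Rational quadratic forms.}
Academic Press, 1978.

\bibitem[C-E]{C-E}Cohn, H.; Elkies, N.
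\textit{New upper bounds on sphere packings I.}
Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem[De]{De}Demailly, J.-P.
\textit{Singular Hermitian metrics on positive line bundles.}
Complex algebraic varieties (Bayreuth, 1990), 87--104,
Lecture Notes in Math. \textbf{1507}, Springer, 1992.

\bibitem[G-R]{G-R}Grauert, H.; Remmert, R.
\textit{Plurisubharmonische Funktionen in komplexen R\"aumen.}
Math. Z. \textbf{65} (1956), 175--194.

\bibitem[G-H-S1]{G-H-S1}Gritsenko, V.; Hulek, K.; Sankaran, G.~K.
\textit{The Kodaira dimension of the moduli of K3 surfaces.}
Invent. Math. \textbf{169} (2007), 519--567.

\bibitem[G-H-S2]{G-H-S2}Gritsenko, V.; Hulek, K.; Sankaran, G.~K.
\textit{Hirzebruch-Mumford proportionality and locally symmetric varieties of orthogonal type.}
Doc. Math. \textbf{13} (2008), 1--19.

\bibitem[H-Ma]{H-Ma}Horinaga, S.; Ma, S.
\textit{Holomorphic differential forms on some orthogonal modular varieties.}
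arXiv:2606.31395.

\bibitem[H-Mae]{H-Mae}Horinaga, S.; Maeda, Y.
\textit{On the singularities and the Kodaira dimension of unitary Shimura varieties.}
arXiv:2609.18146.

\bibitem[Ku1]{Ku1}Kudla, S.
\textit{Central derivatives of Eisenstein series and height pairings.}
Ann. of Math. \textbf{146} (1997), 545--646.

\bibitem[Ku2]{Ku2}Kudla, S.
\textit{Integrals of Borcherds forms.}
Compositio Math. \textbf{137} (2003), 293--349.

\bibitem[K-M]{K-M}Kudla, S.; Millson, J.
\textit{The theta correspondence and harmonic forms. I.}
Math. Ann. \textbf{274} (1986), 353--378.

\bibitem[La]{La}Lazarsfeld, R.
\textit{Positivity in algebraic geometry I.}
Springer, 2004.

\bibitem[L-W]{L-W}Li, J.; Wang, H.
\textit{Finiteness of strongly reflective modular forms.}
arXiv:2611.16819.

\bibitem[Ma1]{Ma1}Ma, S.
\textit{Finiteness of stable orthogonal modular varieties of non-general type.}
arXiv:1309.7121.

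\bibitem[Ma2]{Ma2}Ma, S.
\textit{On the Kodaira dimension of orthogonal modular varieties.}
Invent. Math. \textbf{212} (2018), 859--911.

\bibitem[Ma3]{Ma3}Ma, S.
\textit{Irregular cusps of orthogonal modular varieties.}
arXiv:2101.02950.

\bibitem[Ta]{Ta}Tai, Y.-S.
\textit{On the Kodaira dimension of the moduli space of abelian varieties.}
Invent. Math. \textbf{68} (1982), 425--439.

\end{thebibliography}

\end{document}
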